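\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathcal{M}}
\newcommand{\mo}{\mathcal{M}_0}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Constrained flows beyond positive sectional curvature]{Volume preserving non homogeneous mean curvature flow in hyperbolic space beyond positive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider volume and area preserving flows in $\HH$ whose speed is an increasing, possibly non homogeneous, function of the mean curvature. We prove exponential convergence to a geodesic sphere when the initial hypersurface is strictly convex and its horospherical metric has nonnegative Ricci curvature. For $n\geq3$ this allows negative sectional curvature, and the result is new even for the classical volume preserving mean curvature flow. We also prove that convexity is not enough: for $n\geq 2$, each of these flows becomes singular in finite time from some hypersurface with all principal curvatures greater than $1-\varepsilon$. The examples show that our hypothesis is the weakest possible among the convex curvature conditions which include convexity by horospheres and are invariant under parallel displacement.
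\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be the hyperbolic space of sectional curvature $-1$; the case of curvature $-a^2$ follows by scaling. Given a smooth embedding $F_0:\m\to\HH$ of a closed connected $n$-manifold, we study the problem
\begin{equation}\label{fl}
\partial_tF=[h(t)-\phi(H)]\,\nu,\qquad F(\cdot,0)=F_0,
\end{equation}
with the following data.
\begin{itemize}
\item $\nu$ is the outer unit normal of $\mt=F(\m,t)$, and $H=\lambda_1+\dots+\lambda_n$ is the sum of its principal curvatures.
\item $\phi:(0,\infty)\to\mathbb R$ is a smooth function such that
\begin{itemize}
\item[$i)$] $\phi'>0$;
\item[$ii)$] $\phi(\alpha)\to\infty$ as $\alpha\to\infty$;
\item[$iii)$] $\alpha\phi''(\alpha)+2\phi'(\alpha)\geq0$ for $\alpha\geq n$.
\end{itemize}
\item The global term is one of
\begin{equation}\label{global}
h(t)=\frac{\int_{\mt}\phi(H)\,d\mu}{\int_{\mt}d\mu},\qquad\qquad h(t)=\frac{\int_{\mt}H\phi(H)\,d\mu}{\int_{\mt}H\,d\mu}.
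\end{equation}
The first choice preserves the enclosed volume, the second one the area.
\end{itemize}

Bertini and Pipoli \cite{BP} proved convergence to a geodesic sphere when $\mo$ is convex by horospheres ($h$-convex), that is, when $\lambda_i\geq1$ for all $i$. Our aim is to find out how far this assumption can be relaxed. Set
\begin{equation}\label{cone}
\sigma_i=\frac{\lambda_i-1}{\lambda_i+1},\qquad
\Rc=\Big\{\lambda\in(0,\infty)^n:\ \sum_{j\neq i}(\sigma_i+\sigma_j)\geq0\ \text{ for every } i\Big\}.
\end{equation}
For $n\geq2$, the sums in \eqref{cone} are twice the Ricci eigenvalues of the horospherical metric $\sum_i(1+\lambda_i)^2e^i\otimes e^i$, where $e^i$ is a principal coframe; see \cite{EGM}. Equivalently, a strictly convex hypersurface has its curvatures in $\Rc$ if and only if all its outer parallel hypersurfaces have nonnegative Ricci curvature (Lemma \ref{basic}). For $n=1$ the condition is strict convexity, and for $n=2$ it is $\lambda_1\lambda_2\geq1$. For $n\geq3$ it is strictly weaker than nonnegative sectional curvature.

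\begin{theorem}\label{mt}
Let $n\geq1$ and suppose that the principal curvatures of $\mo$ lie in $\Rc$ at every point. Then, for either choice in \eqref{global}, the flow \eqref{fl} has a unique smooth solution for $t\in[0,\infty)$, and its principal curvatures remain in $\Rc$. The solution converges smoothly to a geodesic sphere with the same enclosed volume, respectively the same area, as $\mo$. If $R$ is the radius of this sphere, the convergence in every $C^k$ norm is $O(e^{-\mu t})$ for each
$$\mu<\mu_*:=\frac{(n+2)\,\phi'(n\coth R)}{\sinh^2R}.$$
\end{theorem}

The number $\mu_*$ is the spectral gap of the linearized flow at the sphere.

In Euclidean space convexity is all that is needed \cite{Hu,BS}, and one would like the same to hold in $\HH$. Our second result shows that it fails for every $\phi$. The obstruction comes from the tubes around a geodesic, whose principal curvatures $(\tanh\varrho_0,\coth\varrho_0,\dots,\coth\varrho_0)$ lie on $\partial\Rc$. An arbitrarily small violation of our hypothesis, near the curvature of any one tube, can produce a singularity.

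\begin{theorem}\label{sing}
Let $n\geq2$ and let $\phi$ be any smooth function on $(0,\infty)$ or on $\mathbb R$ with $\phi'>0$. Let $\varrho_0>0$ and let $U\subset\mathbb R^2$ be a neighbourhood of $(\tanh\varrho_0,\coth\varrho_0)$. There is a smooth, closed, strictly convex hypersurface of revolution $\mo$, with principal curvatures $(\lambda_1,\lambda_2,\dots,\lambda_2)$ and $\lambda_2>1$, such that:
\begin{enumerate}
\item at each point, either $(\lambda_1,\lambda_2)\in U$, or $\lambda_1\lambda_2\geq1$ and $\lambda_1\geq\tanh\varrho_0$;
\item for either choice in \eqref{global}, the maximal smooth immersed solution of \eqref{fl} exists only for a finite time.
\end{enumerate}
\end{theorem}

For the classical volume preserving flow, with $\phi(H)=H$ on $\mathbb R$, the usual continuation criterion shows that the curvature blows up.

Call a permutation invariant set $\Cc\subset(0,\infty)^n$ \emph{sufficient} if \eqref{fl} has a smooth solution for all time whenever the curvatures of $\mo$ lie in $\Cc$. Call it \emph{parallel invariant} if it is preserved by the maps $\sigma\mapsto e^{-2s}\sigma$, $s\geq0$. These maps describe the passage to an outer parallel hypersurface, which is the motion generated by the term $h\nu$ in \eqref{fl}.

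\begin{cor}\label{opt}
Let $n\geq2$. Fix $\phi$ satisfying $i)$--$iii)$ and one of the choices in \eqref{global}.
\begin{enumerate}
\item The set $[c,\infty)^n$, $c>0$, is sufficient if and only if $c\geq1$.
\item A convex, parallel invariant set $\Cc\supset[1,\infty)^n$ is sufficient if and only if $\Cc\subset\Rc$. The set $\Rc$ itself is convex and parallel invariant.
\item If $n=2$, no set $\Cc\supsetneq\Rc$ with $\Cc+[0,\infty)^2\subset\Cc$ is sufficient.
\end{enumerate}
\end{cor}

The volume preserving mean curvature flow in $\HH$ was first treated by Cabezas-Rivas and Miquel \cite{CM}, for $h$-convex data. Under the same assumption, \cite{BP} introduced the speeds $\phi(H)$, and Andrews and Wei \cite{AW} allowed other curvature functions and constraints. The hypotheses of \cite{BP} also include $\phi>0$, continuity at zero, and $\alpha^2\phi'/\phi\to\infty$. We do not need the first two, and the third follows from $ii)$ and $iii)$. We take $\phi$ smooth, rather than $C^2$, in order to have $C^\infty$ solutions.

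The result closest to Theorem \ref{mt} is due to Andrews, Chen and Wei \cite{ACW}. They proved convergence from initial data with positive sectional curvature, for volume preserving flows by a class of homogeneous speeds which includes the powers of $H$. Luo, Wei, Zhang and Zhou \cite{LWZZ} recently treated curvature quotients under the same assumption. To our knowledge, for speeds depending on $H$ and $n\geq 2$, no weaker pointwise condition was known to give convergence. For functions of the Gauss curvature, Wei, Yang and Zhou \cite{WYZ1,WYZ2} showed that strict convexity is enough; their results include flows of convex curves. Theorem \ref{sing} shows that the mean curvature behaves differently. Finally, Andrews and Chen \cite{AC} proved that the unconstrained mean curvature flow shrinks hypersurfaces of positive Ricci curvature to round points. For $n\geq3$ that condition is not parallel invariant, and we do not decide whether it is sufficient for \eqref{fl}. Nor do we claim that $iii)$ is necessary.

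Section 2 contains the preliminaries. In Section 3 we prove that $\Rc$ is preserved, which is the main step, and we deduce bounds on the inradius and the diameter. Section 4 gives long time existence by the method of Tso \cite{Ts}, as adapted in \cite{BP}. Section 5 completes the proof of Theorem \ref{mt}. In Section 6 we prove Theorem \ref{sing} and Corollary \ref{opt}.

\section{Preliminaries}

\subsection*{Notations}
We realize $\HH$ as the upper sheet of $\{\langle X,X\rangle=-1\}$ in Minkowski space $\mathbb R^{1,n+1}$, and denote its connection by $\bar\nabla$. The Weingarten operator of a hypersurface is $\W=(h_i^j)$, and $|A|^2=\sum\lambda_i^2$. By the Codazzi equations, $h_{ijk}=\nabla_kh_{ij}$ is totally symmetric. Except in Section 6, we order the curvatures as $\lambda_1\leq\dots\leq\lambda_n$. We write $\Omega_t$ for the compact domain bounded by $\mt$, $V_t$ for its volume, and $A_t$ for the area of $\mt$.

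Given $q\in\HH$, let $r$ be the distance from $q$ and let $u=\sinh r\,\langle\partial_r,\nu\rangle$ be the support function. The extrema in space of the functions we consider are locally Lipschitz in time. For almost every time, their derivatives can be computed at a point where the extremum is attained \cite{Ha}.

\subsection*{Some results in hyperbolic geometry}
For $n\geq2$, a closed strictly convex immersed hypersurface is embedded and bounds a convex body \cite{dCW}. For $n=1$ the same holds along a family of strictly convex curves starting from an embedded one, as one sees in the Klein model.

\begin{lem}\label{basic}
Let $n\geq2$. For $-1<\lambda_1\leq\dots\leq\lambda_n$ set
$$G=(n-1)\sigma_1+\sigma_2+\dots+\sigma_n.$$
\begin{enumerate}
\item $\lambda\in\Rc$ if and only if $G\geq0$. The set $\Rc$ is convex and parallel invariant, and it contains every positive $\lambda$ with $\lambda_i\lambda_j\geq1$ for all $i\neq j$.
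\item If $\lambda\in\Rc$, then the Ricci curvature is nonnegative and $H\geq n$.
\item A strictly convex hypersurface has its curvatures in $\Rc$ if and only if all its outer parallel hypersurfaces have nonnegative Ricci curvature.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $i$-th sum in \eqref{cone} equals $(n-2)\sigma_i+\sum_j\sigma_j$, so the smallest one is $G$. Since $\sigma_j<1$, the inequality $G\geq0$ forces $\sigma_1>-1$, that is, $\lambda_1>0$. The other claims follow from the linearity of the sums in $\sigma$, the concavity of $\sigma_i$ in $\lambda_i$, and
\begin{equation}\label{sumdiff}
\sigma_i+\sigma_j=\frac{2(\lambda_i\lambda_j-1)}{(1+\lambda_i)(1+\lambda_j)},\qquad
\sigma_i-\sigma_j=\frac{2(\lambda_i-\lambda_j)}{(1+\lambda_i)(1+\lambda_j)}.
\end{equation}

(2) Let $\bar\lambda$ be the mean of the $\lambda_j$ with $j\neq i$. Jensen's inequality and \eqref{sumdiff} give $\lambda_i\bar\lambda\geq1$, so $\mathrm{Ric}_{ii}=(n-1)(\lambda_i\bar\lambda-1)\geq0$. For $i=1$ we also get $\bar\lambda\geq1$. Hence $H=(\lambda_1+\bar\lambda)+(n-2)\bar\lambda\geq n$.

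(3) The curvatures of the parallel hypersurface at distance $s$ solve $\lambda_i'=1-\lambda_i^2$. Thus $\sigma_i$ is multiplied by $e^{-2s}$, and
\begin{equation}\label{par}
\lambda_i(s)=1+2e^{-2s}\sigma_i+O(e^{-4s}).
\end{equation}
One implication now follows from (2). For the other, observe that $e^{2s}\mathrm{Ric}_{ii}$ tends to $2\sum_{j\neq i}(\sigma_i+\sigma_j)$ as $s\to\infty$.
\end{proof}

As an example, let $n\geq3$ and $\frac1{n-1}<c<1$. In the Klein model, take the centred ellipsoid with two semiaxes $\varepsilon$ and $n-1$ semiaxes $c\varepsilon^2$. As $\varepsilon\to0$, all its curvatures are at least $c-o(1)$, and $n-2$ of them tend uniformly to infinity. Hence $G\geq n\frac{c-1}{c+1}+n-2-o(1)>0$, and Theorem \ref{mt} applies. At the flattest points, however, one sectional curvature tends to $c^2-1<0$.

Every smooth compact domain satisfies
\begin{equation}\label{iso}
n|\Omega|\leq|\partial\Omega|,
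\end{equation}
because a Busemann function has unit gradient and Laplacian $n$. Moreover, $u$ is the hyperbolic sine of the distance from $q$ to the tangent hyperplane. So, if $\Omega$ is convex,
\begin{equation}\label{supp}
B_\rho(q)\subset\Omega\quad\Longrightarrow\quad u\geq\sinh\rho\ \text{ on }\partial\Omega.
\end{equation}

The next lemma replaces the comparison between inner and outer radius which is available for $h$-convex domains. Its last step is the linear volume growth argument of Calabi and Yau \cite{Ya}.

\begin{lem}\label{radii}
Let $\Omega$ be a smooth compact convex domain whose boundary has nonnegative Ricci curvature. If $|\Omega|\geq V_0>0$ and $|\partial\Omega|\leq A_0$, then $\Omega$ has inradius at least $c_1$ and diameter at most $c_2$, where $c_1,c_2>0$ depend only on $n,V_0,A_0$.
\end{lem}

\begin{proof}
Let $B_\rho(q)$ be a largest ball in $\Omega$. By \eqref{iso}, $\rho$ is bounded above. Up to the cut distance, the inward normal exponential map has Jacobian $\prod(\cosh s-\lambda_i\sinh s)\leq\cosh^ns$. Therefore $V_0\leq A_0\int_0^\rho\cosh^ns\,ds$, which bounds $\rho$ below.

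Let $x_0\in\partial\Omega$ have distance $\rho$ from $q$, and let $\mathcal B\subset\partial\Omega$ be the intrinsic unit ball about $x_0$. On $\mathcal B$ we have $\rho\leq r\leq\rho+1$ and, by \eqref{supp}, $\langle\partial_r,\nu\rangle\geq\sinh\rho/\sinh(\rho+1)$. The radial projection $\partial\Omega\to\mathbb S^n$ is a diffeomorphism, and on $\mathcal B$ its differential and the inverse of its differential are uniformly bounded. Hence the image of $\mathcal B$ contains a ball of definite radius, and $|\mathcal B|\geq c(n,V_0,A_0)>0$.

If $y\in\partial\Omega$ has intrinsic distance $s>1$ from $x_0$, then $\mathcal B$ lies in the annulus about $y$ with radii $s-1$ and $s+1$. The Bishop--Gromov inequality gives
$$c\leq\Big(1-\Big(\frac{s-1}{s+1}\Big)^n\Big)A_0\leq\frac{2nA_0}{s+1}.$$
This bounds $s$, and hence the diameter.
\end{proof}

\subsection*{Short time existence and evolution equations}
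By $i)$ the flow is parabolic, and it has a unique smooth solution on a maximal interval $[0,T)$; see \cite{Hu,BP}. Write $\phi,\phi',\phi''$ for the values at $H$, and put $\LL=\partial_t-\phi'\Delta$. We recall the following equations from \cite{BP,AW}:
\begin{align}
\partial_t\nu&=\nabla\phi,\qquad\partial_td\mu=H(h-\phi)\,d\mu,\notag\\
\LL\W&=\phi''\nabla H\otimes\nabla H+\phi'\big[(|A|^2+n)\W-H(\W^2+I)\big]+(\phi-h)(\W^2-I),\label{evW}\\
\partial_tH&=\Delta\phi+(\phi-h)(|A|^2-n),\label{evH}\\
\LL u&=\phi'|A|^2u+(h-\phi-\phi'H)\cosh r.\label{evu}
\end{align}
If $Y$ is a Killing field of $\HH$, then $\partial_t\langle Y,\nu\rangle=\langle Y,\nabla\phi\rangle$ and $(\Delta+|A|^2-n)\langle Y,\nu\rangle=\langle Y,\nabla H\rangle$. Thus
\begin{equation}\label{evY}
\LL\langle Y,\nu\rangle=\phi'(|A|^2-n)\langle Y,\nu\rangle.
\end{equation}

Suppose now that $\mt$ is embedded. Let $q$ be an interior point of $\Omega_t$ and let $\rho(t)=\mathrm{dist}(q,\mt)$. At a nearest point $\nu=\partial_r$ and $H\leq n\coth\rho$, so
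\begin{equation}\label{ball}
\rho'\geq h-\phi(n\coth\rho).
\end{equation}
If also $H>0$, then $h=\phi(\hat H)$ for some $\hat H(t)\in[\min H,\max H]$, and
\begin{equation}\label{mon}
\hat H\,\frac{dV_t}{dt}-\frac{dA_t}{dt}=\int_{\mt}(H-\hat H)\big(\phi(H)-\phi(\hat H)\big)\,d\mu\geq0.
\end{equation}
One of the two derivatives vanishes. Hence $V_t$ is nondecreasing and $A_t$ is nonincreasing.

\section{Preserving of the curvature condition and its consequences}

We begin with two algebraic lemmas, which control the reaction terms and the gradient terms in the evolution of $G$. In both, $n\geq2$ and $0<\lambda_1\leq\dots\leq\lambda_n$. We set
$$N=n-1,\qquad k_1=N,\quad k_2=\dots=k_n=1,\qquad b_i=\frac1{1+\lambda_i},\qquad\theta_i=\frac{b_i}{b_1}\in(0,1].$$
Thus $\sigma_i=1-2b_i$ and $G=\sum k_i\sigma_i$.

\begin{lem}\label{reaction}
If $G=0$, then $\displaystyle\mathcal N:=\sum_{i,p}k_i\frac{\sigma_p^2-\sigma_i^2}{2b_p^2}\geq0$.
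\end{lem}

\begin{proof}
Write $\sigma_1=-s$. The mean of $\sigma_2,\dots,\sigma_n$ is $s$, so $s\geq0$, and the mean $Q$ of their squares is at least $s^2$. Put $m=(s^2+Q)/2\in[s^2,1)$ and $\omega(x)=2/(1-x)^2$. Then
$$\mathcal N=2N\sum_p\omega(\sigma_p)(\sigma_p^2-m).$$
Since $\sigma_p\geq-s\geq-\sqrt m$ and $\omega$ is increasing, we have $\big(\omega(\sigma_p)-\omega(\sqrt m)\big)(\sigma_p^2-m)\geq0$ for every $p$. Therefore
\[\mathcal N\geq2N\omega(\sqrt m)\sum_p(\sigma_p^2-m)=N\omega(\sqrt m)(n-2)(Q-s^2)\geq0.\qedhere\]
\end{proof}

\begin{lem}\label{gradient}
There is a continuous function $D=D(\lambda)\geq0$, with $D<H$ where $G=0$, which has the following property. Let $h_{ijl}$ be a totally symmetric tensor such that
\begin{equation}\label{crit}
\sum_pk_pb_p^2h_{jpp}=0\qquad\text{for every }j.
\end{equation}
If $n\geq3$, assume also that $h_{1pp}=0$ whenever $p>1$ and $b_p=b_1$. Then
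$$\sum_jk_jb_j^2\Big(\sum_ph_{jpp}\Big)^2\leq DP,$$
where
$$P=\sum_{i,p,l}k_ib_i^2b_ph_{ipl}^2+(n-2)\sum_{p:\,b_p<b_1}\frac{b_1^2b_p^2}{b_1-b_p}h_{1pp}^2.$$
\end{lem}

\begin{proof}
Discard from $P$ the terms with three distinct indices. We get $P\geq\sum_jP_j$, where $P_j=\sum_pm_{jp}h_{jpp}^2$ and
$$m_{jj}=k_jb_j^3,\qquad m_{jp}=k_jb_j^2b_p+k_pb_p^2(b_j+b_p)\quad(p\neq j),$$
except that $m_{1p}$ contains the further summand $(n-2)b_1^2b_p^2/(b_1-b_p)$ when $b_p<b_1$. Fix $j$ and write $y_p=h_{jpp}$. By \eqref{crit},
\begin{equation}\label{elim}
\sum_py_p=\sum_{p>1}\Big(1-\frac{\theta_p^2}N\Big)y_p.
\end{equation}
It is enough to find a continuous $D_j\geq0$, with $D_j<H$ where $G=0$, such that $k_jb_j^2(\sum y_p)^2\leq D_jP_j$. We then take $D=\max_jD_j$.

\emph{Case $n=2$.} Write $\theta=\theta_2$, so that $y_1=-\theta^2y_2$. For both values of $j$, substitution gives $P_j=b_j^2b_2(1+\theta)(1+\theta^2)y_2^2$. Since
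$$\frac{(1-\theta^2)^2}{b_2(1+\theta)(1+\theta^2)}\leq\frac{1-\theta}{b_2}=\lambda_2-\lambda_1,$$
we can take $D_j=\lambda_2-\lambda_1$.

\emph{Case $n\geq3$, $j=1$.} Only the indices with $\theta_p<1$ contribute to \eqref{elim}. For these,
$$m_{1p}=b_1^2b_p\Big(N+\theta_p+\theta_p^2+\frac{(N-1)\theta_p}{1-\theta_p}\Big)=b_1^2b_p\,\frac{N-\theta_p^3}{1-\theta_p}.$$
Therefore
$$\frac{Nb_1^2(1-\theta_p^2/N)^2}{m_{1p}}=\frac{1-\theta_p}{b_p}\cdot\frac{(1-\theta_p^2/N)^2}{1-\theta_p^3/N}\leq\frac{1-\theta_p}{b_p}=\lambda_p-\lambda_1.$$
By \eqref{elim} and the Cauchy--Schwarz inequality, we can take $D_1=H-n\lambda_1$.

\emph{Case $n\geq3$, $j>1$.} Let $f(x,y)=(x+y)/(x^2+xy+y^2)$. For $p\neq1,j$ we have $b_j^2/m_{jp}=1/b_p-f(b_j,b_p)$. So \eqref{elim} and the Cauchy--Schwarz inequality allow the choice
$$D_j=\frac{(1-\theta_j^2/N)^2}{b_j}+\sum_{p\neq1,j}\Big(\frac1{b_p}-f(b_j,b_p)\Big).$$
Since $H=\sum_p1/b_p-n$, we obtain
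$$H-D_j>\frac{S}{b_1}-n,\qquad\text{where }S=1+\sum_{p\neq1,j}f(\theta_j,\theta_p).$$
Put $\Sigma=\sum_{p>1}\theta_p\in(0,N]$. The equation $G=0$ says that $1/b_1=(N+\Sigma)/N$. It thus remains to prove that
\begin{equation}\label{key}
(N+\Sigma)S\geq N(N+1).
\end{equation}

Suppose first that $\Sigma\leq1$. From $f(x,y)\geq1/(x+y)$ we get $S\geq1+(N-1)/\Sigma$. Hence
$$(N+\Sigma)S-N(N+1)\geq\frac{(1-\Sigma)\big(N(N-1)-\Sigma\big)}{\Sigma}\geq0.$$

Suppose now that $\Sigma\geq1$. For $x,y\in(0,1]$ we have
$$f(x,y)\geq\frac2{1+x+y}\geq\frac{3-x-y}2,$$
the first inequality being equivalent to $x+y\geq x^2+y^2$. Summing over the $N-1$ values of $p$ gives
$$S\geq1+\frac{3(N-1)-(N-2)\theta_j-\Sigma}2\geq\frac{2N+1-\Sigma}2.$$
Hence $(N+\Sigma)S-N(N+1)\geq\frac12(\Sigma-1)(N-\Sigma)\geq0$. This proves \eqref{key}.
\end{proof}

\begin{prop}\label{pres}
If the curvatures of $\mo$ lie in $\Rc$, then so do those of $\mt$ for all $t\in[0,T)$. Moreover $H\geq H_*:=\min\{n,\min_{\mo}H\}>0$.
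\end{prop}

\begin{proof}
Let $n=1$. At a spatial minimum of $H$ we have $\phi\leq h$. If $H\leq1$ there, \eqref{evH} gives $\partial_tH\geq0$, and the claim follows.

Let $n\geq2$. By Lemma \ref{basic}, it is enough to show that $g(t)=\min_{\mt}G$ stays nonnegative, and this property passes to limits in time. So we assume $g(t_0)\geq0$ and prove that $g\geq0$ on a short interval $[t_0,t_0+\varepsilon]$.

On such an interval the curvatures lie in a compact subset of $(0,\infty)^n$, and the negative part of $g$ is as small as we like. Adding $|G|/(2N)$ to every $\sigma_i$ moves a curvature vector with $G<0$ onto the set $\{G=0\}$. On that set $H\geq n$ and $0\leq D<H$, so $i)$ and $iii)$ give $2\phi'+\phi''D>0$. By compactness, Lemma \ref{reaction} and the local Lipschitz continuity of $\mathcal N$, we can therefore choose $\varepsilon$ and $C$ so that
\begin{equation}\label{near}
2\phi'+\phi''D>0,\qquad\mathcal N\geq CG\qquad\text{wherever }G<0.
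\end{equation}

Define the smooth self-adjoint operators
$$B=(I+\W)^{-1},\qquad\sigma=I-2B,\qquad E=(n-2)\sigma+(\operatorname{tr}\sigma)I.$$
The smallest eigenvalue of $E$ is $G$. We have $\nabla_l\sigma=2B(\nabla_l\W)B$ and
$$\LL\sigma=2B(\LL\W)B+4\phi'\sum_lB(\nabla_l\W)B(\nabla_l\W)B.$$
In a principal frame, the $i$-th diagonal entry of the square bracket in \eqref{evW} is $\sum_p(\lambda_p-\lambda_i)(\lambda_p\lambda_i-1)$. Using \eqref{sumdiff}, we find
\begin{equation}\label{evE}
\LL E_1^1=2\phi''\sum_ik_ib_i^2(\nabla_iH)^2+4\phi'\sum_{i,p,l}k_ib_i^2b_ph_{ipl}^2+\phi'\mathcal N+2(\phi-h)G.
\end{equation}

Consider a point where $G=g(t)<0$. The tensor $E-gI$ is nonnegative on $\mt$, and $e_1$ is a null vector at this point. As in Andrews' maximum principle \cite{An}, we test it on the field $e_1+s\xi$ along the geodesic $s\mapsto\exp(se_l)$, with $e_1$ and $\xi$ parallel. The first order term in $s$ gives $\nabla_lE_{11}=0$, which is \eqref{crit}. The second order term gives
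$$\tfrac12\nabla_l\nabla_lE_{11}+2(\nabla_lE)(e_1,\xi)+(E-gI)(\xi,\xi)\geq0\qquad\text{for every }\xi.$$
For $p>1$ we have $\nabla_lE_{1p}=2(n-2)b_1b_ph_{1pl}$ and $E_{pp}-g=2(n-2)(b_1-b_p)$. So, if $n\geq3$, then $h_{1pl}=0$ whenever $p>1$ and $b_p=b_1$. Minimizing over $\xi$ and summing over $l$, we obtain in every dimension
$$\Delta E_{11}\geq4(n-2)\sum_{p:\,b_p<b_1}\frac{b_1^2b_p^2}{b_1-b_p}h_{1pp}^2.$$
Together with \eqref{evE}, this gives, at almost every time with $g<0$,
$$g'\geq2\phi''\sum_jk_jb_j^2(\nabla_jH)^2+4\phi'P+\phi'\mathcal N+2(\phi-h)g.$$
By Lemma \ref{gradient} and \eqref{near}, the sum of the first two terms is nonnegative. Hence $g'\geq C'g$ almost everywhere on $\{g<0\}$, for some constant $C'$. Gronwall's inequality shows that this set is empty.
\end{proof}

From here to the end of Section 5, $\mo$ is as in Theorem \ref{mt}. Then $\mt$ is embedded and convex, with nonnegative Ricci curvature. By \eqref{mon}, $V_t\geq V_0$ and $A_t\leq A_0$. Lemma \ref{radii} now gives the following bounds.

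\begin{cor}\label{shape}
For all $t\in[0,T)$, the domain $\Omega_t$ has inradius at least $c_1$ and diameter at most $c_2$.
\end{cor}

\section{Long time existence}

Adding a constant to $\phi$ does not change the flow. We may therefore assume $\phi(H_*)>0$, so that $\phi$ and $h$ are positive along the solution.

\begin{lem}\label{growth}
$\alpha^2\phi'(\alpha)/\phi(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lem}

\begin{proof}
By $iii)$, the function $\alpha^2\phi'(\alpha)$ is nondecreasing on $[n,\infty)$. For $\alpha\geq\alpha_0\geq n$, integration gives $\phi(\alpha)-\phi(\alpha_0)\leq\alpha^2\phi'(\alpha)/\alpha_0$. Dividing by $\phi(\alpha)$ and using $ii)$, we see that the lower limit in question is at least $\alpha_0$, which is arbitrary.
\end{proof}

\begin{prop}\label{upper}
The mean curvature is bounded on $[0,T)$.
\end{prop}

\begin{proof}
Fix $\bar t\in[0,T)$ and choose $q$ with $B_{c_1}(q)\subset\Omega_{\bar t}$. By \eqref{ball} and $h>0$, we have $B_{c_1/2}(q)\subset\Omega_t$ for $t$ in
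$$J=[\bar t,\min\{\bar t+\tau,T\}),\qquad\tau=\frac{c_1}{2\phi(n\coth(c_1/2))}.$$
By \eqref{supp} and Corollary \ref{shape}, on $J$ we have $2c\leq u\leq\cosh r\leq C_1$, where $2c=\sinh(c_1/2)$ and $C_1=\cosh c_2$.

Let $W=\phi/(u-c)$. Consider a spatial maximum of $W$ at which $H\geq n$. There $|A|^2\geq H^2/n\geq n$, so \eqref{evH} gives $\LL\phi\leq\phi'|A|^2\phi$. Using \eqref{evu}, we obtain
$$\partial_tW\leq\frac{W}{u-c}\Big[C_1(\phi+\phi'H)-\frac cn\phi'H^2\Big].$$
By Lemma \ref{growth}, there is $\tilde H\geq n$, independent of $\bar t$, such that the bracket is at most $-\phi$ when $H\geq\tilde H$. Hence $\overline W=\max_{\mt}W$ satisfies $\overline W'\leq-\overline W^2$ whenever $\overline W\geq\phi(\tilde H)/c$. It follows that on $J$
$$\overline W(t)\leq\max\Big\{\frac{\phi(\tilde H)}c,\ \min\Big\{\overline W(\bar t),\frac1{t-\bar t}\Big\}\Big\}.$$
Take $\bar t=0$ if $t\leq\tau/2$, and $\bar t=t-\tau/2$ otherwise. This bounds $\phi(H)$, and $ii)$ then bounds $H$.
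\end{proof}

\begin{theorem}\label{lte}
The solution exists for all time, and the second fundamental form and all its space and time derivatives are uniformly bounded.
\end{theorem}

\begin{proof}
We have $0<\lambda_i\leq H$ and $H_*\leq H\leq C$. So the speed is bounded, and $\phi'$ lies between two positive constants. On each interval $J$ as above, $\mt$ is the graph of a radial function $r$ over $\mathbb S^n$. This function is bounded below by $c_1/2$, and $\|r\|_{C^2}$ and $|\partial_tr|$ are uniformly bounded.

In this parametrization, \eqref{evH} gives a linear uniformly parabolic equation for $\phi(H)$, with bounded coefficients and bounded right hand side. The Krylov--Safonov estimate \cite{Li} bounds a H\"older norm of $H$, away from the initial time of $J$. At each fixed time, the elliptic Schauder estimate for the prescribed mean curvature equation then bounds $r$ in $C^{2,\beta}$ for some $\beta>0$. By interpolation with the bound on $\partial_tr$, the second derivatives of $r$ are also H\"older continuous in time, and so is $h$.

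We can now differentiate the equation $\partial_tr=(h-\phi)/\langle\partial_r,\nu\rangle$ and apply the parabolic Schauder estimates repeatedly. The bounds obtained do not depend on $\bar t$, and near $t=0$ the solution is smooth. If $T$ were finite, the solution would therefore extend beyond $T$.
\end{proof}

\section{Exponential convergence to a sphere}

Let $\bar H(t)$ be the average of $H$ over $\mt$, and put $w=H-\bar H$. Let $R$ be the radius of the sphere with the prescribed volume or area.

\subsection*{Smooth convergence}

\begin{prop}\label{smooth}
Up to isometries depending on $t$, the hypersurfaces $\mt$ converge smoothly to a geodesic sphere of radius $R$.
\end{prop}

\begin{proof}
The right hand side of \eqref{mon} is at least a fixed positive multiple of $\int w^2d\mu$. The left hand side is integrable on $[0,\infty)$, because $\hat H$ is bounded and $V_t$, $A_t$ are monotone and bounded. Since $\int w^2d\mu$ has bounded time derivative, it tends to zero.

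Move the centre of a largest ball in $\Omega_t$ to a fixed point. By Theorem \ref{lte}, every sequence of times tending to infinity has a subsequence along which the radial graphs converge smoothly. The limit is a closed embedded hypersurface of constant mean curvature, hence a geodesic sphere by Alexandrov's theorem \cite{Al}. The constraint forces its radius to be $R$.
\end{proof}

\subsection*{Exponential rate}

\begin{prop}\label{rate}
For every $\mu<\mu_*$ and every $k$, we have $\|\phi(H)-h\|_{C^k(\mt)}=O(e^{-\mu t})$.
\end{prop}

\begin{proof}
Isometries preserve volume and area. Hence $\int\langle Y,\nu\rangle d\mu=\int H\langle Y,\nu\rangle d\mu=0$ for every Killing field $Y$. So $w$ is orthogonal to the constants and to all the functions $\langle Y,\nu\rangle$.

On a geodesic sphere, these functions span the first two eigenspaces of $-\Delta$, and the next eigenvalue is $2(n+1)/\sinh^2R$. Proposition \ref{smooth} therefore gives
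$$\int|\nabla w|^2d\mu\geq\Big(\frac{2(n+1)}{\sinh^2R}-o(1)\Big)\int w^2d\mu\qquad\text{as }t\to\infty.$$
It also gives $|A|^2-n\to n/\sinh^2R$ and $\phi'\to\phi'_\infty:=\phi'(n\coth R)$, uniformly.

Taylor's formula shows that $h=\phi(\bar H)+O(\int w^2d\mu)$ for both choices in \eqref{global}. Hence $\|\phi-h-\phi'_\infty w\|_{L^2}=o(1)\|w\|_{L^2}$. By \eqref{evH} and $\int w\,d\mu=0$,
\begin{align*}
\frac d{dt}\int w^2d\mu&=\int\big[-2\phi'|\nabla w|^2+2w(\phi-h)(|A|^2-n)+w^2H(h-\phi)\big]d\mu\\
&\leq-(2\mu_*-o(1))\int w^2d\mu.
\end{align*}
So $\|\phi-h\|_{L^2}$ decays at every rate below $\mu_*$. Interpolation with the bounds of Theorem \ref{lte} gives the same for every $C^k$ norm.
\end{proof}

By Proposition \ref{rate}, the time derivatives of the induced metric and of its connection decay exponentially, together with all their covariant derivatives. The metrics therefore converge smoothly. Integrating \eqref{fl}, we see that $F(\cdot,t)$ converges in every $C^k$ norm, at every rate $\mu<\mu_*$, with no need for isometries. By Proposition \ref{smooth}, the limit parametrizes a geodesic sphere of radius $R$. Theorem \ref{mt} is proved.

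\section{Convex hypersurfaces which become singular}

In this section $n\geq2$, and we only assume that $\phi'>0$. As in the classical dumbbell example \cite{Gr}, we compare the solution with a large inner ball and with an outer barrier around a neck. Two further facts are used. A long neck is compatible with strict convexity in $\HH$, and the unknown term $h(t)$ cancels when the two comparisons are subtracted.

Write $\mathbb R^{1,n+1}=\Pi\oplus\mathbb R^n$, where $\Pi$ is the plane containing the geodesic $\gamma(z)=(\cosh z,\sinh z,0)$. We call this geodesic the axis. We use the coordinates
$$X=\cosh r\,\gamma(z)+\sinh r\,\omega,\qquad\omega\in\mathbb S^{n-1},$$
so that $r$ now denotes the distance from the axis. For a hypersurface of revolution, $\lambda_1$ is the curvature of the profile, and $\lambda_2=\coth r\,\langle\nu,\partial_r\rangle$ is the rotational curvature.

\subsection*{The initial datum}
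Choose $\eta\in(0,\frac12)$ so small that the equations
\begin{equation}\label{sig}
\sigma_1=-(1+2\beta')e^{-2\varrho},\qquad\sigma_2=e^{-2\varrho}
\end{equation}
define a point $(\lambda_1,\lambda_2)\in U\cap(0,\infty)^2$ whenever $0\leq\beta'\leq\eta$ and $\varrho_0\leq\varrho\leq\varrho_0+2\eta$. Fix a smooth function $\chi:\mathbb R\to[0,\eta]$, supported in $[0,1]$, with $\beta_0=\int\chi>0$.

Given $L>0$ and $\ell>L+1$, let $\beta(x)$ be a smooth odd function such that
$$\beta'(x)=\chi(x-L)\ \text{ on }[0,\ell],\qquad-1\leq\beta'\leq0\ \text{ on }[\ell,\ell+\beta_0],\qquad\beta'=-1\ \text{ on }[\ell+\beta_0,\infty).$$
Define $y(x)$ and $\varrho(x)$ by
$$y=x+\beta,\qquad\varrho'=(1+\beta')\tanh\beta,\qquad\varrho(0)=\varrho_0.$$
On $[0,\infty)$ both functions are nondecreasing. For $x\geq\ell+\beta_0$ they take constant values, which we call $y_+$ and $R$. Note that $R\to\infty$ as $\ell\to\infty$. Set
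\begin{gather*}
e=-\tanh\beta\,\gamma'(y)+\frac{\omega}{\cosh\beta},\\
F_0(x,\omega)=\cosh\varrho\,\gamma(y)+\sinh\varrho\,e,\qquad\nu=\sinh\varrho\,\gamma(y)+\cosh\varrho\,e.
\end{gather*}
For $|x|\leq L$ this is the tube $\{r=\varrho_0,\ |z|\leq L\}$. For $|x|\geq\ell+\beta_0$ it describes two caps of the spheres of radius $R$ centred at $\gamma(\pm y_+)$. Adding the two poles, we get a smooth map $F_0:\mathbb S^n\to\HH$.

\begin{lem}\label{datum}
The map $F_0$ is a strictly convex embedding, with $\lambda_2>1$, which satisfies (1) of Theorem \ref{sing}. The point $q=\gamma(y_+)$ lies in $\Omega_0$ at distance $R$ from $\mo$. Moreover, there is $C_0=C_0(n,\beta_0)$ such that, for each $L$,
\begin{equation}\label{area}
A_0\leq C_0|\partial B_R|\qquad\text{for all sufficiently large }\ell.
\end{equation}
\end{lem}

\begin{proof}
The addition formulas for $\gamma$ give
$$F_0+\nu=\frac{e^{\varrho}}{\cosh\beta}\big(\gamma(x)+\omega\big),\qquad F_0-\nu=\frac{e^{-\varrho}}{\cosh\beta}\big(\gamma(x+2\beta)-\omega\big).$$
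The first map induces the metric $e^{2\varrho}\cosh^{-2}\beta\,(dx^2+d\omega^2)$. With the unit vector $v=\gamma'(y)/\cosh\beta+\tanh\beta\,\omega$, we compute
$$\partial_x(F_0+\nu)=\frac{e^{\varrho}}{\cosh\beta}\,v,\qquad\partial_x(F_0-\nu)=(1+2\beta')\frac{e^{-\varrho}}{\cosh\beta}\,v.$$
So $d(F_0-\nu)=-\sigma_i\,d(F_0+\nu)$, with $\sigma_1$ in the $x$ direction and $\sigma_2$ in the $\omega$ directions given by \eqref{sig}.

For $L\leq|x|\leq L+1$ we have $\varrho\leq\varrho_0+2\eta$, so our choice of $\eta$ applies. Elsewhere $-1\leq\beta'\leq0$, so $|\sigma_1|\leq\sigma_2\leq e^{-2\varrho_0}$. In particular $|\sigma_i|<1$ everywhere. It follows that $F_0$ is an immersion with normal $\nu$ and curvatures $\lambda_i=(1+\sigma_i)/(1-\sigma_i)>0$. It is therefore an embedding, and the assertions on its curvatures follow from \eqref{sumdiff}.

The point $q$ lies between the poles, so $q\in\Omega_0$. The normal geodesic at $(x,\omega)$ meets the axis only at $\gamma(y(x))$. Hence a point of $\mo$ nearest to $q$ is a pole or satisfies $y(x)=y_+$. In the latter case $\beta'=-1$ on $[x,\infty)$, and so $\varrho(x)=R$. The poles have distances $R$ and $R+2y_+$ from $q$. Thus $\mathrm{dist}(q,\mo)=R$.

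Finally, $d\mu\leq e^{n\varrho}dx\,d\omega$, because $1+\lambda_i>1$. Since $\varrho'=\tanh\beta_0$ on $[L+1,\ell]$, we get
$$A_0\leq2|\mathbb S^{n-1}|\Big((L+1)e^{n(\varrho_0+1)}+\frac{e^{nR}}{n\tanh\beta_0}+e^{nR}\Big)+2|\partial B_R|.$$
This implies \eqref{area}.
\end{proof}

\subsection*{Embeddedness}
By uniqueness, the solution starting from $F_0$ is equivariant under the rotations about the axis and under the reflection $z\mapsto-z$.

\begin{lem}\label{emb}
For all $t\in[0,T)$ we have $\lambda_2\geq1$ away from the poles, and $\mt$ is an embedded graph $r=r(z,t)$ over an interval of the axis symmetric about $z=0$. Its outer normal is $\nu$.
\end{lem}

\begin{proof}
Away from the poles, the $\mathbb R^n$-component of $F(x,\omega,t)$ is a multiple of $\omega$. This multiple never vanishes, since $F$ is an immersion. So it stays positive and equals $\sinh r$. The $\mathbb R^n$-component of $\nu$ is $\lambda_2\sinh r\,\omega$. Therefore $Z=\lambda_2F-\nu$ lies in $\Pi$. At $t=0$ we have $Z=\gamma(y)/\sinh\varrho$.

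Fix a unit vector $\omega_0\in\mathbb R^n$ and a point $p$ of the axis. For the Killing field $Y(X)=\langle X,\omega_0\rangle p-\langle X,p\rangle\omega_0$, we have
$$\langle Y,\nu\rangle=-\sinh r\,\langle\omega,\omega_0\rangle\langle Z,p\rangle.$$
On the hemisphere of $\m=\mathbb S^n$ where $\langle\omega,\omega_0\rangle\geq0$, this function is initially nonnegative, and it vanishes on the boundary at all times. By \eqref{evY} and the maximum principle, it stays nonnegative.

Thus $\langle Z,p\rangle\leq0$ for every $p$ on the axis, which means that $Z$ lies in the closed future light cone. Hence $1-\lambda_2^2=\langle Z,Z\rangle\leq0$ and $\lambda_2=-\langle Z,F\rangle\geq0$. So $\lambda_2\geq1$. In particular $\langle\nu,\partial_r\rangle>0$, and $z$ is strictly monotone along the profile.
\end{proof}

\subsection*{Collapse of the neck}

\begin{proof}[Proof of Theorem \ref{sing}]
We choose the constants in the following order. With $C_0$ from Lemma \ref{datum}, let
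$$d_1=\varrho_0+C_0+1,\qquad\tau_1=\tanh d_1,\qquad\zeta_0=\frac{1-\tau_1}{2n},\qquad\varepsilon=\frac{(1-\tau_1)^2}2,$$
$$\kappa=\phi(n+\varepsilon)-\phi\Big(n+\frac\varepsilon2\Big),\qquad\Lambda=\frac{\phi(n+\varepsilon)-\phi(1/2)}{\zeta_0},\qquad T^*=\frac{d_1}\kappa.$$
Let $\delta:[0,T^*]\to(0,\frac12]$ solve $\delta'=\Lambda\sinh\delta$ with $\delta(T^*)=\frac12$. Choose $L$ with $\tanh\delta(0)\cosh L\geq1$. Finally, choose $\ell$ so large that \eqref{area} holds, $R>2\varrho_0+1$, and $n\coth(R/2)\leq n+\varepsilon/2$. We suppose that $T>T^*$ and derive a contradiction.

Define $d(X,t)$ by
$$\sinh d=\cosh\delta\sinh r-\sinh\delta\cosh r\cosh z.$$
In each half plane $\omega=\text{const}$, this is the signed distance from a geodesic. So, away from the axis, $|\bar\nabla d|=1$, and the level sets of $d$ have principal curvatures
\begin{equation}\label{level}
\tanh d\qquad\text{and}\qquad\coth r\,\partial_rd=\tanh d+\frac{\cosh\delta}{\sinh r\cosh d}.
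\end{equation}
Differentiating the definition in time gives
$$\partial_td=-\Lambda\zeta,\qquad\zeta:=\frac{\sinh r-\cosh\delta\sinh d}{\cosh d}.$$
Here $\zeta\geq0$, because $d$ is decreasing in $\delta$.

Let $\bar d(t)=\max_{\Omega_t}d$. On $\Omega_0\cap\{|z|\leq L\}$ we have $d\leq r\leq\varrho_0$. Where $|z|\geq L$ we have $d(\cdot,0)<0$. Hence $\bar d(0)\leq\varrho_0$. By Lemma \ref{emb}, $\mt$ contains a point with $z=0$ and $r>0$, and there $d=r-\delta$. Thus
\begin{equation}\label{lower}
\bar d(t)>-\delta(t)\geq-\tfrac12\qquad\text{on }[0,T^*].
\end{equation}
On the axis $d\leq-\delta$, and elsewhere $d$ has no critical points. The maximum is therefore attained on $\mt$, away from the axis, at a point where $\nu=\bar\nabla d$.

At such a point put $\tau=\tanh\bar d>-\frac12$. Comparison with the level set gives $\lambda_1\geq\tau$. Since $\lambda_2\geq1$, we have $H\geq\frac12$. Moreover, \eqref{level} gives
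$$\lambda_2=\tau+\frac{1-\tau^2}{\tau+\zeta/\cosh\delta},$$
where the denominator is positive. Hence
$$H-n\geq n(\tau-1)+(n-1)\frac{1-\tau^2}{\tau+\zeta}=(1-\tau)\,\frac{n-1-\tau-n\zeta}{\tau+\zeta}.$$
Suppose that $\bar d\leq d_1$. If $\zeta\leq\zeta_0$, the last inequality gives $H\geq n+\varepsilon$. If $\zeta\geq\zeta_0$, then $\phi(H)+\Lambda\zeta\geq\phi(n+\varepsilon)$ by the choice of $\Lambda$. In both cases,
\begin{equation}\label{neck}
\bar d\,'=h-\phi(H)-\Lambda\zeta\leq h-\phi(n+\varepsilon).
\end{equation}

Now let $\rho(t)=\mathrm{dist}(q,\mt)$, so that $\rho(0)=R$. As long as $\rho\geq R/2$, the inequality \eqref{ball} gives
\begin{equation}\label{bulb}
\rho'\geq h-\phi(n+\varepsilon/2).
\end{equation}
For either constraint, \eqref{iso} and \eqref{area} give $|B_\rho|\leq V_t\leq A_0/n\leq C_0|\partial B_R|$. Since $|B_{R+s}|\geq s|\partial B_R|$ for $s\geq0$, we deduce that $\rho\leq R+C_0$.

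As long as $\bar d\leq d_1$ and $\rho\geq R/2$, subtracting \eqref{neck} from \eqref{bulb} and integrating gives $\rho-\bar d\geq R-\varrho_0+\kappa t$. Using the upper bound on $\rho$ and \eqref{lower}, we obtain
$$\bar d\leq\varrho_0+C_0-\kappa t<d_1,\qquad\rho\geq R-\varrho_0-\tfrac12>\frac R2.$$
By continuity, these inequalities hold on the whole of $[0,T^*]$. But then $\bar d(T^*)\leq-1$, which contradicts \eqref{lower}. Hence $T\leq T^*$.
\end{proof}

\subsection*{Optimality of the curvature condition}

\begin{proof}[Proof of Corollary \ref{opt}]
The positive statements follow from Theorem \ref{mt} and Lemma \ref{basic}. For the negative ones, we choose $\varrho_0$ and $U$ so that the hypersurface of Theorem \ref{sing} has its curvatures in the given set.

(1) If $c<1$, take $\tanh\varrho_0>c$ and $U=(c,\infty)^2$.

(2) Suppose that $\lambda\in\Cc\setminus\Rc$, with its entries in increasing order. Then $G<0$, so $\sigma_1<0$ and the mean of $\sigma_2,\dots,\sigma_n$ is less than $-\sigma_1$. Apply \eqref{par} with $s$ large, and average over the permutations of the last $n-1$ entries. This produces a point $(1-x,1+y,\dots,1+y)\in\Cc$ with $x>0$ and $y<x$.

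Taking convex combinations with $[1,\infty)^n$, we see that $(\lambda_1,\lambda_2,\dots,\lambda_2)\in\Cc$ whenever
\begin{equation}\label{sector}
\lambda_1\geq1-\theta x,\qquad\lambda_2\geq1+\theta y\qquad\text{for some }\theta\in[0,1).
\end{equation}
If $\lambda_1\lambda_2\geq1$ and $1-x<\lambda_1<1$, then $\lambda_2-1>1-\lambda_1$. So $(\lambda_1,\lambda_2)$ is an interior point of the region \eqref{sector}. This region also contains $[1,\infty)^2$. We may thus take $\tanh\varrho_0>1-x$ and let $U$ be its interior.

(3) The set $\Cc$ contains a point $(x,y)$ with $x\leq y$ and $xy<1$. Choose $\varrho_0$ with $x<\tanh\varrho_0<\min\{1,1/y\}$, and take $U=(x,\infty)\times(y,\infty)\subset\Cc$.
\end{proof}

\end{document}
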